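\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{defin}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Sep}{\mathit{Sep}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Av}{Av}
\begin{document}
\title{The Largest Separable Ball in Arbitrary Local Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider the largest Hilbert--Schmidt ball about the identity that consists of separable operators on $\CC^{d_1}\otimes\cdots\otimes\CC^{d_m}$. When the local dimensions exceed two, the known upper and lower bounds for its radius differ by a factor exponential in $m$. We show that for $m\ge 9$ the radius is exactly $2^{m/2}(1+\lceil 3^m/4\rceil)^{-1/2}$, whatever the dimensions $d_j\ge2$. The same formula holds for every $m$ if two of the dimensions have product at most $6$, and in the remaining cases it is correct within a factor of $1.17$. The main step is an average over torus orbits, which shows that for $m\ge9$ the block-positive operators of trace one and largest norm are supported on a product of two-dimensional subspaces.
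\end{abstract}

\section{Introduction and Results}
\subsection{Introduction}

Fix integers $d_1,\dots,d_m\ge 2$ with product $D$, and let $\mathcal H$ be the real vector space of Hermitian operators on $\CC^{d_1}\otimes\cdots\otimes\CC^{d_m}$. For operators we write $\ip{X}{Y}=\tr X^*Y$ and $\|X\|^2=\ip{X}{X}$. A product vector is a vector $x=x_1\otimes\cdots\otimes x_m$. We are concerned with two closed convex cones in $\mathcal H$.

\noindent The cone of separable operators is
\[
\Sep=\Bigl\{\sum_i x^{(i)}x^{(i)*}\Bigm| x^{(i)}\text{ product vectors}\Bigr\}.
\]
The cone of block-positive operators is
\[
C=\{W\in\mathcal H\mid x^*Wx\ge0\text{ for all product vectors }x\}.
\]
Their sections by the hyperplane of trace one are denoted by $\overline{\Sep}$ and $\overline C$. The body $\overline{\Sep}$ is the set of unentangled states of a quantum system with $m$ parts. It is the convex hull of one orbit of $U(d_1)\times\cdots\times U(d_m)$, and the only point of it fixed by this group is the maximally mixed state $I/D$. A factor of dimension two is called a qubit.

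Let $b$ be the radius of the largest ball about $I$ contained in $\Sep$. Let $r$ be the radius of the largest ball about $I/D$, within the hyperplane, contained in $\overline{\Sep}$. The problem of finding these radii goes back to \.Zyczkowski, Horodecki, Sanpera and Lewenstein \cite{zhsl} and to Braunstein et al.\ \cite{braun}. Gurvits and Barnum showed that $b=1$ for $m=2$ and asked about more factors \cite{gb1}. For $m$ factors of dimension $d$ they proved in \cite{gb3}, improving \cite{gb2}, that
\begin{equation}\label{gbbound}
b^2\ge\frac{d^m}{(2d-1)^{m-2}(d^2-1)+1}.
\end{equation}
For $d=2$, Aubrun and Szarek \cite{as} showed that the exponential order of \eqref{gbbound} is correct. Hildebrand \cite{h1,h2} then obtained, for $m\ge3$ qubits,
\begin{equation}\label{hbound}
\frac{2^m}{1+\frac{17}{2}3^{m-3}}\le b^2\le\frac{2^m}{1+N_m},
\qquad\text{where}\quad N_m=\Bigl\lceil\frac{3^m}{4}\Bigr\rceil .
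\end{equation}
For $d>2$ an exponential gap remained, as is pointed out in \cite{gb3}. The upper bound in \eqref{hbound} persists in higher dimensions, so $b^2$ was known to lie between constant multiples of $(d/(2d-1))^m$ and $(2/3)^m$. We know of no later improvement of the first of these rates. We show that the second is the true one, and that the upper bound in \eqref{hbound} is an equality in all dimensions once $m\ge9$.

The setting parallels Blekherman's work on real forms \cite{blek}. He views the cone of sums of powers of linear forms as the conical hull of an orbit, dual to the cone of nonnegative forms. He reads the Loewner ellipsoid of an orbit off its irreducible components, and he finds extremal forms by averaging over a stabilizer. The cones $\Sep$ and $C$ are related in the same way, but a direct application of John's theorem to the whole body loses too much \cite{gb3}. We use instead the orbits of a torus that acts on a single factor and fixes a marginal of an extremal element of $\overline C$. They give a family of quadratic bounds, which we compare with the second-order conditions for a maximum.

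\subsection{Separability Results}
Our results on the two radii are these.
\begin{enumerate}
\item Suppose that $m\ge9$, or that $d_id_j\le6$ for some $i\ne j$. Then
\[
b=\sqrt{\frac{2^m}{1+N_m}}\qquad\text{and}\qquad r=\frac{b}{\sqrt{D(D-b^2)}}
\]
(Corollary \ref{radius}). For $m$ factors of dimension $3$, for example, $r\sim2\cdot13.5^{-m/2}$, whereas \eqref{gbbound} gives the order $15^{-m/2}$.
\item Under the same hypothesis, every state $X$ with $\tr X^2\le 1/(D-b^2)$ is separable, and this threshold is optimal (Corollary \ref{radius}).
\item For every system, $b$ lies between $0.85$ and $1$ times the value in item 1 (Corollary \ref{radius}).
\item For $m\ge9$, each boundary point of $\overline{\Sep}$ nearest to $I/D$ differs from a multiple of $I$ by an operator supported on a product of two-dimensional subspaces (Corollary \ref{nearest}).
\end{enumerate}
We do not find the exact radius when $3\le m\le8$ and $d_id_j>6$ for all $i\neq j$. These cases reduce to a single statement about three factors (Remark \ref{open}).

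\subsection{Norm Inequalities}
The results above come from bounds for the norm of a block-positive operator in terms of its trace. Put
\[
\rho=\rho(d_1,\dots,d_m)=\max_{W\in\overline C}\|W\|^2,\qquad
\theta_m=\frac{1+N_m}{2^m},\qquad \gamma=\frac{1+\sqrt3}{2}.
\]
By duality $b=\rho^{-1/2}$. We prove three statements about $\rho$.
\begin{enumerate}
\item For $m\ge2$,
\[
\rho(d_1,\dots,d_m)\le\max\{\rho(2,d_2,\dots,d_m),\ \gamma\,\rho(d_2,\dots,d_m)\}
\]
(Theorem \ref{reduction}). Since $\gamma<3/2$, this already closes the exponential gap.
\item $\rho(d,2,2)=\rho(d,2,3)=1$ for every $d$ (Theorem \ref{three}).
\item $\rho(2,\dots,2)=\theta_m$, which is the base case of our induction on the dimensions (Theorem \ref{qubits}).
\end{enumerate}
Several devices in the proofs are borrowed. Adding one factor at a time, in an eigenbasis of its marginal, is from \cite{gb3}. The reduction to $2\times2$ block matrices in Section \ref{secthree} follows the proof of the two-factor theorem by Szarek, Werner and \.Zyczkowski \cite{swz}. Hildebrand used singular slices of a $3\times3\times3$ tensor, and an estimate like Lemma \ref{slices}(c), in \cite{h1}. The quaternion example that shows $\rho\ge\theta_m$ is also his \cite{h2}.

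Section 2 collects the facts we need, and Section 3 expresses $b$ and $r$ through $\rho$. Section 4 contains the averaging argument and the reduction of dimension. Sections 5 and 6 treat three factors and products of qubits. Section 7 combines these results.

\section{Preliminaries}
\subsection{Block-Positive Operators}

The operators $xx^*$, for unit product vectors $x$, span $\mathcal H$ and have average $I/D$. Hence the trace is positive on $C\setminus\{0\}$, and $\overline C$ is compact. We call $W\in\overline C$ \emph{extremal} if $\|W\|^2=\rho$. The function $\rho$ is symmetric and at least $1$. It equals $1$ for $m=1$, when $C$ is the positive semidefinite cone.

If $W\in C$ and $K:\CC^k\to\CC^{d_1}$ is linear, then $(K^*\otimes I)W(K\otimes I)$ is block-positive. In particular we may pad $W$ with zeros, so $\rho$ is nondecreasing in each $d_j$.

An orthonormal basis $(e_i)$ of the first factor splits $W$ into blocks
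\[
W_{ij}=(e_i^*\otimes I)W(e_j\otimes I),\qquad \|W\|^2=\sum_{i,j}\|W_{ij}\|^2 .
\]
For $W\in C$ and $z\in\CC^{d_1}$, the operator $W(z)=\sum\bar z_iz_jW_{ij}$ is block-positive on the other factors. The matrix $(\tr W_{ij})$ is therefore positive semidefinite. We call it the \emph{marginal} of $W$ on the first factor.

\begin{lemma}\label{zero}
If $W\in C$ and $\tr W_{ii}=0$, then $W_{ij}=W_{ji}=0$ for all $j$.
\end{lemma}
\begin{proof}
The block $W_{ii}$ is block-positive of trace zero, so it vanishes. For every product vector $x$ of the other factors, the matrix $(x^*W_{jk}x)$ is positive semidefinite and has a zero in position $(i,i)$. Its $i$-th row and column thus vanish. The claim follows because the operators $xx^*$ span all operators over $\CC$.
\end{proof}

On a product of two factors, $X^\Gamma$ denotes the transpose in the second factor. It preserves traces, inner products and block-positivity. We use the following theorem of Woronowicz \cite{wor}, which extends one of St\o rmer \cite{stormer}.

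\begin{theorem}\label{decomp}
Every block-positive operator on $\CC^2\otimes\CC^3$ has the form $P+Q^\Gamma$ with $P$ and $Q$ positive semidefinite.
\end{theorem}

\subsection{Characteristic Classes}
The following standard facts are used in Sections 5 and 6; see \cite{hatcher,ms}. In (T1)--(T3), cohomology has coefficients in $\mathbb F_2$.
\begin{enumerate}
\item[(T1)] The class $w_1$ of a real line bundle is natural and is additive under tensor products. It vanishes if the bundle or its dual has a nowhere zero section. The cohomology ring of $\RP^n$ is $\mathbb F_2[\alpha]/(\alpha^{n+1})$, where $\alpha$ is $w_1$ of the tautological bundle.
\item[(T2)] If finitely many open sets $X_i$ cover a space and the class $c_i$ restricts to zero on $X_i$, then $\prod c_i=0$.
\item[(T3)] Let $F$ be the manifold of ordered triples of orthogonal lines in $\R^3$, and let $\zeta_1,\zeta_2,\zeta_3$ be the classes $w_1$ of these lines. Then $\prod(1+\zeta_i)=1$, because the three bundles have trivial sum. Also $\zeta_3^2\ne0$, by the Leray--Hirsch theorem for the projective bundle $F\to\RP^2$.
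\item[(T4)] The manifold of ordered $d$-tuples of orthogonal lines $L_1,\dots,L_d$ in $\CC^d$ has tangent bundle $\bigoplus_{i<j}L_i^*\otimes L_j$ and Euler characteristic $d!$. Hence $\bigoplus_{i<j}(L_i\otimes L_j^*)^{\otimes2}$ has Euler number $(-2)^{\binom d2}d!\ne0$, and every continuous section of this bundle has a zero.
\end{enumerate}

\section{Duality}

In this section we pass from balls inside $\Sep$ to the norms of elements of $\overline C$. The computation is standard.

\begin{theorem}\label{dual}
We have
\[
b=\frac1{\sqrt\rho}\qquad\text{and}\qquad r=\frac1{\sqrt{D(D\rho-1)}}.
\]
The relative boundary points of $\overline{\Sep}$ nearest to $I/D$ are the states $(\rho I-W)/(D\rho-1)$ with $W$ extremal.
\end{theorem}
\begin{proof}
The cone $C$ is the dual of the closed convex cone $\Sep$. So $X\in\Sep$ exactly when $\ip XW\ge0$ for all $W\in\overline C$, and such an $X$ is a boundary point exactly when equality holds for some $W$.

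On the ball of radius $t$ about $I$, the minimum of $\ip XW$ is $1-t\|W\|$. This gives $b$. On the ball of radius $t$ about $I/D$ in the hyperplane of trace one, the minimum is
\[
\frac1D-t\,\Bigl\|W-\frac ID\Bigr\|=\frac1D-t\sqrt{\|W\|^2-\frac1D},
\]
and it is attained only in the direction $I/D-W$. This gives $r$ and the points of contact.
\end{proof}

\section{Torus Orbits and Reduction of Dimension}

In this section $m\ge2$ and $\rho'=\rho(d_2,\dots,d_m)$. We show that an extremal operator with $\|W\|^2>\gamma\rho'$ uses only two dimensions of the first factor.

\begin{lemma}\label{torus}
If $W\in\overline C$ has a diagonal marginal on the first factor, then
\[
\sum_{i\ne j}\|W_{ij}\|^2+\Bigl\|\sum_iW_{ii}\Bigr\|^2\le\rho'.
\]
\end{lemma}
\begin{proof}
Let $z$ range over the torus $|z_1|=\dots=|z_{d_1}|=1$. Since the marginal is diagonal, $\tr W(z)=1$, and so $\|W(z)\|^2\le\rho'$. The characters $\bar z_iz_j$ with $i\ne j$ are nontrivial and distinct. Hence the left side is the average of $\|W(z)\|^2$ over the torus.
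\end{proof}

\begin{remark}
The orbit $\{zz^*\}$ has projections of equal length on its nontrivial irreducible components, which are pairwise inequivalent planes. By \cite[Theorem 3.1]{blek} its Loewner ellipsoid is a ball. The average above is the corresponding decomposition of the identity.
\end{remark}

The theorem of \cite{gb1} is a first consequence.

\begin{cor}\label{two}
$\rho(d_1,d_2)=1$.
\end{cor}
\begin{proof}
Use an eigenbasis of the marginal. The blocks $W_{ii}$ are positive semidefinite, so $\sum\|W_{ii}\|^2\le\|\sum W_{ii}\|^2$. Now apply Lemma \ref{torus} with $\rho'=1$.
\end{proof}

For more factors the diagonal blocks can have negative inner products. We compensate by applying Lemma \ref{torus} to all diagonal rescalings of $W$. Let $\Delta=\{y\in\R^d\mid y_i\ge0,\ \sum y_i=1\}$.

\begin{lemma}\label{simplex}
Let $d\ge3$, and let $h$ be a real symmetric $d\times d$ matrix such that $0\le h_{ii}\le1$ for all $i$ and
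\[
\sum_{i\ne j}h_{ij}y_iy_j\le1\qquad\text{for all }y\in\Delta.
\]
If $y^Thy$ attains its maximum $R$ over $\Delta$ at a point $a$ with all $a_i>0$, then $R\le\gamma$.
\end{lemma}
\begin{proof}
Suppose that $R>\gamma$ and put $\epsilon=R-1$. Then $R\epsilon>1/2$.

As $a$ is an interior maximum, every entry of $ha$ equals $R$, and $z^Thz\le0$ whenever $\sum z_i=0$. Writing any $y\in\R^d$ as $(\sum y_i)a+z$, we get $y^Thy\le R(\sum y_i)^2$, with equality at $a$. So there are vectors $u_i$ in a Euclidean space $E$ with
\[
\ip{u_i}{u_j}=R-h_{ij},\qquad \sum a_iu_i=0,\qquad \epsilon\le|u_i|^2\le R .
\]
Let $v_i=(u_i,\sqrt{h_{ii}}\,e_i)\in E\oplus\R^d$. Then $|v_i|^2=R$, and for $y\in\Delta$,
\[
\Bigl|\sum y_iv_i\Bigr|^2=R-\sum_{i\ne j}h_{ij}y_iy_j\ge\epsilon .
\]
Let $(w_0,w_1,\dots,w_d)$, with $w_0\in E$, be the unit vector in the direction of the shortest point of the convex hull of the $v_i$. It satisfies
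\begin{equation}\label{support}
\ip{w_0}{u_i}+w_i\sqrt{h_{ii}}\ge\sqrt\epsilon\qquad\text{for all }i.
\end{equation}

Put $\ell_i=1/|u_i|$ and $\kappa_i=\ell_i\ip{w_0}{u_i}$, and number the indices so that $\kappa_1\le\kappa_2\le\dots\le\kappa_d$. We claim that $\kappa_1+\kappa_2\le0$. This is clear if $\kappa_2\le0$. Otherwise we use $a_1|u_1|\le\sum_{i\ge2}a_i|u_i|$, which follows from $\sum a_iu_i=0$, and obtain
\[
0=\sum_i a_i|u_i|\kappa_i\ge a_1|u_1|\kappa_1+\kappa_2\sum_{i\ge2}a_i|u_i|\ge a_1|u_1|(\kappa_1+\kappa_2).
\]
Multiply \eqref{support} by $\ell_i$ and add over $i=1,2$. Since $h_{ii}\ell_i^2=R\ell_i^2-1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{pair}
\epsilon(\ell_1+\ell_2)^2\le(w_1^2+w_2^2)\bigl(R(\ell_1^2+\ell_2^2)-2\bigr).
\end{equation}
The point $(\ell_1,\ell_2)$ lies in the square $[R^{-1/2},\epsilon^{-1/2}]^2$. At the corners of this square the convex function $2R(\ell_1^2+\ell_2^2)-(\ell_1+\ell_2)^2$ takes the values
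\[
4,\qquad\frac{4\epsilon}{R},\qquad 4+\frac1{R\epsilon}-\frac2{\sqrt{R\epsilon}} .
\]
None of them exceeds $4$, because $R\epsilon>1/4$. So the last factor in \eqref{pair} is at most $(\ell_1+\ell_2)^2/2$, and therefore $w_1^2+w_2^2\ge2\epsilon$.

Finally, \eqref{support} for $i=3$ and $|v_3|^2=R$ give $|w_0|^2+w_3^2\ge\epsilon/R$. Adding the two estimates, we find $1\ge2\epsilon+\epsilon/R$. This says that $R\epsilon\le1/2$, a contradiction.
\end{proof}

\begin{theorem}\label{reduction}
If some extremal operator has a marginal of rank at least $3$ on the first factor, then $\rho\le\gamma\rho'$. Consequently
\[
\rho(d_1,\dots,d_m)\le\max\{\rho(2,d_2,\dots,d_m),\ \gamma\,\rho(d_2,\dots,d_m)\}.
\]
\end{theorem}
\begin{proof}
Let $W$ be extremal. Use an eigenbasis of its marginal, and let $a_1,\dots,a_d$ be the positive eigenvalues. By Lemma \ref{zero}, only the blocks $W_{ij}$ with $i,j\le d$ can be nonzero. If $d\le2$, then $\rho\le\rho(2,d_2,\dots,d_m)$.

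Let $d\ge3$ and define
\[
h_{ij}=\frac{\|W_{ij}\|^2}{\rho'a_ia_j}\qquad(1\le i,j\le d).
\]
Since $W_{ii}$ is block-positive with trace $a_i$, we have $h_{ii}\le1$. For $y\in\Delta$, let $W^y$ be the operator with blocks $\sqrt{y_iy_j/(a_ia_j)}\,W_{ij}$ for $i,j\le d$ and zeros elsewhere. It belongs to $\overline C$ and has a diagonal marginal. Lemma \ref{torus} applied to $W^y$ gives $\sum_{i\ne j}h_{ij}y_iy_j\le1$.

Moreover $\|W^y\|^2=\rho'\,y^Thy$ and $W^a=W$. Thus $y^Thy$ attains its maximum $\rho/\rho'$ at $a$, and Lemma \ref{simplex} gives $\rho\le\gamma\rho'$.
\end{proof}

\begin{remark}
For qubits, \eqref{gbbound} gives $\rho\le(3/2)^{m-2}$. Theorem \ref{reduction} and Corollary \ref{two} extend this bound to all dimensions by induction. So the exponent of $b$ is settled at this point, and the next two sections serve to find the exact value.
\end{remark}

\section{Three Factors}\label{secthree}

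In this section we extend Corollary \ref{two} to $\CC^d\otimes\CC^2\otimes\CC^3$. We do so by choosing a basis of $\CC^d$ in which every block can be bounded separately.

\begin{lemma}\label{odd}
There is a continuous odd real function $\phi$ on the Hermitian operators on $\CC^2\otimes\CC^3$ with the following property. If $T=U_+-U_-$ with $U_\pm$ block-positive and $\phi(T)=0$, then
\[
\|T\|^2\le(\tr U_+)^2+(\tr U_-)^2 .
\]
\end{lemma}
\begin{proof}
Let $\lambda(T)$ be the largest eigenvalue of $T$. Put
\[
\delta(T)=\lambda(T)-\lambda(T^\Gamma),\qquad \phi(T)=\delta(T)-\delta(-T).
\]
Suppose that $\phi(T)=0$. After applying $\Gamma$ to $T$ and $U_\pm$ if necessary, we have $\delta(T)=\delta(-T)\ge0$. Write $U_+=P+Q^\Gamma$ as in Theorem \ref{decomp}. Then
\[
\ip{T}{U_+}\le\lambda(T)\tr P+\lambda(T^\Gamma)\tr Q\le\lambda(T)\tr U_+ .
\]
In the same way $\ip{-T}{U_-}\le\lambda(-T)\tr U_-$. Hence
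\[
\|T\|^2\le\lambda(T)\tr U_++\lambda(-T)\tr U_- .
\]
Since $\lambda(T)^2+\lambda(-T)^2\le\|T\|^2$, the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{lemma}\label{block}
Let $\begin{pmatrix}A&Z\\Z^*&B\end{pmatrix}$ be block-positive on $\CC^2\otimes\CC^2\otimes\CC^3$. If $\tr(Z^2)=(\tr Z)^2$, then $\|Z\|^2\le\tr A\,\tr B$.
\end{lemma}
\begin{proof}
We may add a small multiple of $I$ to $A$ and $B$ and then rescale the two basis vectors. So assume that $\tr A=\tr B=1$ and $|\tr Z|<1$. We may also multiply $Z$ by any number of modulus one. As $\phi$ is odd, the intermediate value theorem lets us do this so that $T=Z+Z^*$ satisfies $\phi(T)=0$.

Write $\tr Z=\xi+i\eta$ and $c=\sqrt{1-\eta^2}$. The numbers $\omega_\pm=\pm c+i\eta$ have modulus one, so the operators
\[
U_\pm=\frac1{2c}\bigl(A+B+\omega_\pm Z+\bar\omega_\pm Z^*\bigr)
\]
are block-positive. Their difference is $T$ and their traces are $c\pm\xi$. Lemma \ref{odd} gives $\|T\|^2\le2(1+\xi^2-\eta^2)$. On the other hand,
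\[
\|T\|^2=2\|Z\|^2+2\operatorname{Re}\tr(Z^2)=2\|Z\|^2+2(\xi^2-\eta^2).
\]
Therefore $\|Z\|^2\le1$.
\end{proof}

\begin{theorem}\label{three}
$\rho(d,2,2)=\rho(d,2,3)=1$ for all $d\ge2$.
\end{theorem}
\begin{proof}
By monotonicity it suffices to treat $W\in\overline C$ on $\CC^d\otimes\CC^2\otimes\CC^3$. For an orthonormal basis $(e_i)$ of $\CC^d$, put
\[
\psi_{ij}=\tr(W_{ij}^2)-(\tr W_{ij})^2\qquad(i<j).
\]
Replacing each $e_i$ by $\omega_ie_i$, with $|\omega_i|=1$, multiplies $\psi_{ij}$ by $\bar\omega_i^2\omega_j^2$. Thus $(\psi_{ij})$ is a section of the bundle in (T4), and in some basis all $\psi_{ij}$ vanish.

In this basis $\|W_{ij}\|^2\le\tr W_{ii}\tr W_{jj}$ for all $i$ and $j$. This is Lemma \ref{block} when $i\ne j$ and Corollary \ref{two} when $i=j$. Summing gives $\|W\|^2\le1$.
\end{proof}

\section{Products of Qubits}

In this section we compute $\rho(2,\dots,2)$. We work with nonnegative functions on a product of spheres.

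Let $V_m$ be the space of real functions on $(S^2)^m$ that are affine in each argument, with $V_0=\R$. For $f\in V_m$, let $\|f\|^2$ be the sum of the squares of its $4^m$ coefficients. Let $\tau(f)$ be its constant coefficient, which is its mean. Separating the first argument, we write
\[
f(x,\cdot)=\bar f+f_x,
\]
where $\bar f,f_x\in V_{m-1}$ and $f_x$ is linear in $x\in\R^3$. We abbreviate $(f_e)_x$ to $f_{e,x}$. A \emph{frame} is an orthonormal basis $e_1,e_2,e_3$ of $\R^3$, and $\Av$ denotes the average over the sign $\pm$. For every frame,
\begin{equation}\label{split}
\|f\|^2=\|\bar f\|^2+\sum_{i=1}^3\|f_{e_i}\|^2
=\|f_{e_1}\|^2+\|f_{e_2}\|^2+\Av\|\bar f\pm f_{e_3}\|^2 .
\end{equation}

The rank one projections on $\CC^2$ are $(I+x\cdot\sigma)/2$ with $x\in S^2$, where $\sigma$ is the triple of Pauli matrices. Evaluating $W\in\mathcal H$ on unit product vectors therefore gives a function $f\in V_m$, whose coefficients are those of $W$ in the basis of tensor products of $I,\sigma_1,\sigma_2,\sigma_3$. Thus $\tr W=2^m\tau(f)$ and $\|W\|^2=2^m\|f\|^2$, so that
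\begin{equation}\label{bloch}
2^m\rho(2,\dots,2)=\max\{\|f\|^2\mid f\in V_m,\ f\ge0,\ \tau(f)=1\}.
\end{equation}

\begin{defin}
For $f\in V_m$, let
\[
\beta(f)=\min\{\tau(g)\mid g\in V_m,\ g+f\ge0,\ g-f\ge0\}.
\]
\end{defin}
The minimum exists by compactness. The function $\beta$ is a norm, and $\beta(f)=\tau(f)$ when $f\ge0$.

\begin{lemma}\label{slices}
Let $f\in V_m$ with $m\ge1$, and let $g$ attain the minimum above. Fix a frame and write $\beta=\beta(f)$, $\tau=\tau(f)$, $s_i=\tau(f_{e_i})$ and $t_i=\tau(g_{e_i})$. Then
\begin{enumerate}
\item[(a)] $\Av\beta(\bar f\pm f_{e_i})^2\le\beta^2+t_i^2$ and $\Av\tau(\bar f\pm f_{e_i})^2=\tau^2+s_i^2$;
\item[(b)] $\beta(f_{e_i})^2\le\beta^2+\tau^2-\sum_{j\ne i}(s_j^2+t_j^2)$;
\item[(c)] if $f\ge0$, then $\beta(f_{e_i})^2\le\tau^2-\sum_{j\ne i}s_j^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Setting the first argument equal to $\pm e_i$ gives $\beta(\bar f\pm f_{e_i})\le\beta\pm t_i$, and (a) follows.

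For (c) we may assume that $\tau>0$. Let $s=\sum_{j\ne i}s_je_j$. Then $|s|\le\tau$, because $\tau(\bar f+f_x)\ge0$ for all unit $x$. For $0<\lambda<1$ put $y=-\lambda s/\tau$ and $c=\sqrt{1-|y|^2}$. The points $y\pm ce_i$ lie on $S^2$, so $(\bar f+f_y)/c\pm f_{e_i}\ge0$. Hence
\[
\beta(f_{e_i})\le\frac{\tau^2-\lambda|s|^2}{\sqrt{\tau^2-\lambda^2|s|^2}}\le\sqrt{\tau^2-\lambda^2|s|^2},
\]
and we let $\lambda$ tend to $1$.

For (b), convexity gives $\beta(f_{e_i})^2\le\Av\beta((g\pm f)_{e_i})^2$. Now apply (c) to $g\pm f$.
\end{proof}

We keep the notation $\beta,\tau,s_i,t_i$ below. The next definition singles out functions for which the bound on the norm can be improved.

\begin{defin}
A function in $V_1$ is \emph{flat} if it is constant. For odd $m$, a function $f\in V_{m+2}$ is \emph{flat} if there are a frame $e_1,e_2,e_3$ and unit vectors $x_1,x_2,x_3$ such that
\[
f_{e_i,x_i}\text{ is flat for }i=1,2,3,\qquad x_1\perp x_2,\qquad\tau(f_{e_3})=0 .
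\]
\end{defin}
By induction and compactness, the flat functions form a closed set that contains $0$ and is invariant under multiplication by real numbers.

\begin{prop}\label{flat}
Let $m$ be odd and $f\in V_{m+2}$. Every two-dimensional subspace of $\R^3$ contains a unit vector $e$ such that $f_{e,x}$ is flat for some unit vector $x\in\R^3$.
\end{prop}
\begin{proof}
Let $O_m$ be the open subset of the projective space of $V_m$ formed by the functions that are not flat. Let $u$ be $w_1$ of its tautological bundle. We claim that $u^3=0$ on $O_m$ for every odd $m$.

For $m=1$, dropping the constant term maps $O_1$ to $\RP^2$ and identifies the tautological bundles. So $u^3=0$ by (T1).

Assume the claim for $m$, and consider $O_{m+2}\times F\times(\RP^2)^3$. Its points are given, up to scalars, by $f$, a frame $(e_i)$ and vectors $x_1,x_2,x_3$. Let $u,\zeta_i,\alpha_i$ be the corresponding classes, and put $v_i=u+\zeta_i$. Since $f$ is not flat, the space is covered by the five open sets
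\[
\{f_{e_i,x_i}\text{ is not flat}\}\ \ (i=1,2,3),\qquad\{\ip{x_1}{x_2}\ne0\},\qquad\{\tau(f_{e_3})\ne0\}.
\]
The expression $f_{e_i,x_i}$ is linear in each of $f$, $e_i$ and $x_i$. It therefore maps the $i$-th set to $O_m$ and pulls the tautological class back to $v_i+\alpha_i$. So $(v_i+\alpha_i)^3$ vanishes on that set. By (T1), the classes $\alpha_1+\alpha_2$ and $v_3$ vanish on the fourth and fifth sets. Thus (T2) gives
\[
v_3(\alpha_1+\alpha_2)\prod_{i=1}^3\bigl(v_i^3+v_i^2\alpha_i+v_i\alpha_i^2\bigr)=0 .
\]
By the K\"unneth formula, the coefficient of $\alpha_1^2\alpha_2^2\alpha_3^2$ vanishes on $O_{m+2}\times F$. By (T3) we have $v_1v_2v_3=u^3$ and $v_1+v_2=\zeta_3$, so this coefficient is
\[
v_3(v_1+v_2)\,v_1v_2v_3=u^4\zeta_3+u^3\zeta_3^2 .
\]
The two terms lie in different K\"unneth summands and $\zeta_3^2\ne0$. Hence $u^3=0$ on $O_{m+2}$, which proves the claim.

If the proposition failed, then $(e,x)\mapsto f_{e,x}$ would define a map $\RP^1\times\RP^2\to O_m$. It would pull $u$ back to the sum $\zeta+\alpha$ of the two generators. But $(\zeta+\alpha)^3=\zeta\alpha^2\ne0$, contrary to the claim.
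\end{proof}

\begin{prop}\label{upper}
For every $m\ge1$ and $f\in V_m$,
\begin{equation}\tag{$A_m$}
\|f\|^2\le N_m\beta(f)^2+\tau(f)^2 .
\end{equation}
If $m$ is odd and $f$ is flat, then
\begin{equation}\tag{$B_m$}
\|f\|^2\le(N_m-1)\beta(f)^2+N_m\tau(f)^2 .
\end{equation}
\end{prop}
\begin{proof}
Statement $(A_m)$ says that $\|f-\tau(f)\|\le\sqrt{N_m}\,\beta(f)$. Writing $2f=(g+f)-(g-f)$ and using the triangle inequality, we see that it suffices to prove it for $f\ge0$. In that case it reads $\|f\|^2\le(N_m+1)\tau(f)^2$.

Both statements are clear for $m=1$, where $N_1=1$. Assume them for an odd $m$. Put $N=N_m$ and $M=3N-1\ge2$, so that
\[
N_{m+1}=M+1,\qquad N_{m+2}=3M+1 .
\]

\emph{Step 1: $(A_{m+1})$.} Let $f\in V_{m+1}$ be nonnegative, and choose a frame with $s_1=s_2=0$. By \eqref{split}, $(A_m)$ and Lemma \ref{slices}(c),
\[
\|f\|^2\le2N(\tau^2-s_3^2)+(N+1)(\tau^2+s_3^2)\le(3N+1)\tau^2 .
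\]

\emph{Step 2: an estimate for pairs.} Let $p,q\in V_{m+1}$, and let $x$ be a unit vector with $p_x$ flat. We show that
\begin{equation}\label{robust}
\|p\|^2+\|q\|^2-\|q_x\|^2\le M\Av\bigl(\beta(p\pm q)^2+\tau(p\pm q)^2\bigr).
\end{equation}
For any $f\in V_{m+1}$, choose a frame with $e_1=x$ and $s_2=0$. Then $(A_m)$ and Lemma \ref{slices} give
\begin{align*}
\|f_{e_2}\|^2&\le N(\beta^2+\tau^2-s_1^2-s_3^2-t_3^2),\\
\Av\|\bar f\pm f_{e_3}\|^2&\le N(\beta^2+t_3^2)+\tau^2+s_3^2,\\
(N-1)\beta(f_x)^2+N\tau(f_x)^2&\le(N-1)(\beta^2+\tau^2)+Ns_1^2 .
\end{align*}
Adding these and using $2N\le M$, we obtain
\begin{equation}\label{single}
\|f\|^2-\|f_x\|^2+(N-1)\beta(f_x)^2+N\tau(f_x)^2\le M\bigl(\beta(f)^2+\tau(f)^2\bigr).
\end{equation}
Average \eqref{single} over $f=p\pm q$. The first two terms give $\|p\|^2+\|q\|^2-\|p_x\|^2-\|q_x\|^2$. By convexity the next two give at least $(N-1)\beta(p_x)^2+N\tau(p_x)^2$, which is at least $\|p_x\|^2$ by $(B_m)$. This proves \eqref{robust}.

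\emph{Step 3: $(A_{m+2})$.} Let $f\in V_{m+2}$ be nonnegative. Apply Proposition \ref{flat} to any plane to find $e_1$, and then to $e_1^\perp$ to find $e_2$. Complete them to a frame. Inequality \eqref{robust} holds with $p=f_{e_i}$ and $q=0$ for $i=1,2$. With Lemma \ref{slices}(c) this gives
\[
\|f_{e_1}\|^2+\|f_{e_2}\|^2\le M\sum_{i=1}^2\bigl(\beta(f_{e_i})^2+s_i^2\bigr)\le2M(\tau^2-s_3^2).
\]
By $(A_{m+1})$, we have $\Av\|\bar f\pm f_{e_3}\|^2\le(M+2)(\tau^2+s_3^2)$. As $M\ge2$, the sum is at most $(3M+2)\tau^2=(N_{m+2}+1)\tau^2$.

\emph{Step 4: $(B_{m+2})$.} Let $f\in V_{m+2}$ be flat, with $e_i$ and $x_i$ as in the definition. For $i=1,2$, apply \eqref{robust} with $p=f_{e_i}$ and $q=\bar f$. Lemma \ref{slices}(a) gives
\[
\|f_{e_i}\|^2+\|\bar f\|^2-\|(\bar f)_{x_i}\|^2\le M(\beta^2+\tau^2+s_i^2+t_i^2).
\]
Next apply \eqref{robust} with $p=f_{e_3}$ and $q=0$. Since $s_3=0$, Lemma \ref{slices}(b) gives
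\[
\|f_{e_3}\|^2\le M(\beta^2+\tau^2-s_1^2-t_1^2-s_2^2-t_2^2).
\]
Because $x_1\perp x_2$, we have $\|(\bar f)_{x_1}\|^2+\|(\bar f)_{x_2}\|^2\le\|\bar f\|^2$. The three inequalities therefore add up to $\|f\|^2\le3M(\beta^2+\tau^2)$. This implies $(B_{m+2})$, since $3M=N_{m+2}-1$.
\end{proof}

\begin{theorem}\label{qubits}
For $m$ qubits, $\rho(2,\dots,2)=\theta_m$.
\end{theorem}
\begin{proof}
The upper bound follows from \eqref{bloch} and $(A_m)$. For the lower bound we use Hildebrand's example \cite{h2}. Identify $\R^3$ with the imaginary quaternions, and let
\[
f(x_1,\dots,x_m)=1+\operatorname{Re}(q\,x_1\cdots x_m),
\]
where $q=1$ for even $m$ and $q=\mathbf i$ for odd $m$. Then $f\ge0$ and $\tau(f)=1$. Moreover $\|f\|^2-1$ is the number of words of length $m$ in $\mathbf i,\mathbf j,\mathbf k$ with product $\pm q$.

The number $n_m$ of words with product $\pm1$ satisfies $n_0=1$ and $n_{m+1}=3^m-n_m$. So $n_m=(3^m+3(-1)^m)/4$, which is $N_m$ for even $m$. For odd $m$, the number of words with product $\pm\mathbf i$ is $(3^m-n_m)/3=N_m$. In both cases $\|f\|^2=1+N_m$.
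\end{proof}

\section{Radius of the Separable Ball}

We now combine the three preceding sections. We have $\theta_2=\theta_3=1$ and $\theta_4=11/8$. For $m\ge5$, the bounds $N_m\ge3N_{m-1}-2$ and $N_{m-1}\ge21$ give $\theta_m/\theta_{m-1}\ge31/22$. Since $\gamma=1.366\ldots<11/8$, it follows that
\begin{equation}\label{growth}
\theta_m>\gamma\,\theta_{m-1}\qquad\text{for all }m\ge4 .
\end{equation}
Also $\theta_9=4922/512>9>\gamma^7$. Together with \eqref{growth} this gives
\begin{equation}\label{nine}
\theta_m>\gamma^{m-2}\qquad\text{for all }m\ge9 .
\end{equation}

\begin{theorem}\label{main}
For all $m\ge2$ and $d_1,\dots,d_m\ge2$,
\[
\theta_m\le\rho(d_1,\dots,d_m)\le\max\{\theta_m,\gamma^{m-2}\}\le\gamma\,\theta_m .
\]
If $m\ge9$, or if $d_id_j\le6$ for some $i\ne j$, then $\rho(d_1,\dots,d_m)=\theta_m$.
\end{theorem}
\begin{proof}
The first inequality follows from Theorem \ref{qubits} and monotonicity. The last follows from \eqref{growth} and $\theta_2=\theta_3=1$.

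For the middle inequality we use induction on $m$ and, for fixed $m$, on the number of $d_j$ that exceed $2$. The case $m=2$ is Corollary \ref{two}, and the case of qubits is Theorem \ref{qubits}. Otherwise let $d_1>2$ be the largest dimension. Theorem \ref{reduction} and the induction hypothesis give
\[
\rho\le\max\{\theta_m,\ \gamma^{m-2},\ \gamma\,\theta_{m-1}\}.
\]
The last entry equals $\gamma^{m-2}$ if $m=3$, and is less than $\theta_m$ if $m\ge4$. This proves the inequality. By \eqref{nine} it gives $\rho=\theta_m$ for $m\ge9$.

Now suppose that two of the dimensions have product at most $6$. Then $\rho=\theta_m$ for $m=2$ and $m=3$, by Corollary \ref{two} and Theorem \ref{three}. For $m\ge4$ we repeat the induction. The hypothesis on the dimensions survives when a largest dimension is deleted or replaced by $2$. Hence Theorem \ref{reduction} gives $\rho\le\max\{\theta_m,\gamma\,\theta_{m-1}\}=\theta_m$.
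\end{proof}

\begin{cor}\label{radius}
For every system, $0.85\,\theta_m^{-1/2}\le b\le\theta_m^{-1/2}$. If $m\ge9$, or if $d_id_j\le6$ for some $i\ne j$, then
\[
b=\sqrt{\frac{2^m}{1+\lceil3^m/4\rceil}},\qquad r=\frac{b}{\sqrt{D(D-b^2)}} .
\]
In that case every state $X$ with $\tr X^2\le1/(D-b^2)$ is separable, and no larger threshold has this property.
\end{cor}
\begin{proof}
The statements about $b$ and $r$ follow from Theorems \ref{dual} and \ref{main}, as $\gamma^{-1/2}>0.85$. For a state, $\tr X^2=1/D+\|X-I/D\|^2$, and $1/D+r^2=1/(D-b^2)$. So the threshold is sufficient.

The set of all states contains the ball of radius $1/\sqrt{D(D-1)}$ about $I/D$. If $m\ge4$, this radius exceeds $r$, so the nonseparable operators of trace one just outside the ball of radius $r$ are states.

If $m\le3$, then $b=1$. Let $W$ be the projection onto a vector that is entangled between the last factor and the others, transposed in the last factor. Then $W$ is extremal. It has a negative eigenvalue, so its largest eigenvalue is less than $1$. The boundary point $(I-W)/(D-1)$ is thus positive definite, and again there are entangled states arbitrarily near it.
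\end{proof}

\begin{cor}\label{nearest}
Let $m\ge9$. Every relative boundary point of $\overline{\Sep}$ nearest to $I/D$ has the form $(\theta_mI-W)/(D\theta_m-1)$, where $W\in\overline C$ is supported on $E_1\otimes\cdots\otimes E_m$ for some two-dimensional subspaces $E_j\subseteq\CC^{d_j}$.
\end{cor}
\begin{proof}
By Theorem \ref{dual} the point has this form with $W$ extremal. Suppose that a marginal of $W$ has rank at least $3$. Then Theorems \ref{reduction} and \ref{main} give $\theta_m\le\max\{\gamma\,\theta_{m-1},\gamma^{m-2}\}$, contrary to \eqref{growth} and \eqref{nine}. So every marginal has rank at most $2$, and we apply Lemma \ref{zero} to each factor.
\end{proof}

\begin{remark}\label{open}
We do not know whether $\rho(d_1,d_2,d_3)=1$ in all dimensions. If it is, then the last paragraph of the proof of Theorem \ref{main} gives $\rho=\theta_m$ for every system. In Section \ref{secthree} the restriction on the dimensions enters only through Lemma \ref{odd}.
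\end{remark}

\begin{thebibliography}{99}

\bibitem{as} G. Aubrun, S. J. Szarek,
\textit{Tensor products of convex sets and the volume of separable states on $N$ qudits}, Phys. Rev. A 73 (2006), 022109.

\bibitem{blek} G. Blekherman,
\textit{Convexity properties of the cone of nonnegative polynomials}, arXiv:math/0211176 (2002).

\bibitem{braun} S. L. Braunstein, C. M. Caves, R. Jozsa, N. Linden, S. Popescu, R. Schack,
\textit{Separability of very noisy mixed states and implications for NMR quantum computing}, Phys. Rev. Lett. 83 (1999), 1054--1057.

\bibitem{gb1} L. Gurvits, H. Barnum,
\textit{Largest separable balls around the maximally mixed bipartite quantum state}, Phys. Rev. A 66 (2002), 062311.

\bibitem{gb2} L. Gurvits, H. Barnum,
\textit{Separable balls around the maximally mixed multipartite quantum states}, Phys. Rev. A 68 (2003), 042312.

\bibitem{gb3} L. Gurvits, H. Barnum,
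\textit{Better bound on the exponent of the radius of the multipartite separable ball}, Phys. Rev. A 72 (2005), 032322.

\bibitem{hatcher} A. Hatcher,
\textit{Algebraic Topology}, Cambridge Univ. Press, Cambridge (2002).

\bibitem{h1} R. Hildebrand,
\textit{Separable balls around the maximally mixed state for a 3-qubit system}, arXiv:quant-ph/0601201 (2006).

\bibitem{h2} R. Hildebrand,
\textit{Entangled states close to the maximally mixed state}, Phys. Rev. A 75 (2007), 062330.

\bibitem{ms} J. Milnor, J. Stasheff,
\textit{Characteristic Classes}, Princeton Univ. Press, Princeton (1974).

\bibitem{stormer} E. St\o rmer,
\textit{Positive linear maps of operator algebras}, Acta Math. 110 (1963), 233--278.

\bibitem{swz} S. J. Szarek, E. Werner, K. \.Zyczkowski,
\textit{Geometry of sets of quantum maps: a generic positive map acting on a high-dimensional system is not completely positive}, J. Math. Phys. 49 (2008), 032113.

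\bibitem{wor} S. L. Woronowicz,
\textit{Positive maps of low dimensional matrix algebras}, Rep. Math. Phys. 10 (1976), 165--183.

\bibitem{zhsl} K. \.Zyczkowski, P. Horodecki, A. Sanpera, M. Lewenstein,
\textit{Volume of the set of separable states}, Phys. Rev. A 58 (1998), 883--892.

\end{thebibliography}
\end{document}
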